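# An elementary computation of the dimension of directional limit sets of self-joinings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Minsky and Oh proved that, for a self-joining of $k\le 3$ convex cocompact groups, the limit set in an interior direction $u$ has Hausdorff dimension between $\psi(u)/\max_i u_i$ and $\psi(u)/\min_i u_i$, where $\psi$ is the growth indicator. We give a short proof that uses no Patterson–Sullivan measures and no ergodic theory. It shows that the dimension equals $\psi(u)/\min_i u_i$, for every $k$. Their formula for the dimension of the full limit set also follows.

## 1. Introduction

### Setting

Let $\Delta$ be a finitely generated group. For $1\le i\le k$, let $\rho_i:\Delta\to \mathrm{SO}^\circ(n_i,1)$, $n_i\ge2$, be a faithful, convex cocompact, non-elementary representation. Then $\Delta$ acts on each $X_i=\mathbb H^{n_i}$, and it acts on the Riemannian product $X=\prod X_i$ as the *self-joining* $\Gamma=(\prod\rho_i)(\Delta)$. Fix $o=(o_1,\dots,o_k)\in X$ and put
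$$\mu_i(g)=d(o_i,go_i),\qquad \mu(g)=(\mu_1(g),\dots,\mu_k(g)).$$
Let $\delta_i$ be the abscissa of convergence of $\sum_g e^{-s\mu_i(g)}$.

The *limit cone* $\mathcal L\subset[0,\infty)^k$ is the set of limits of sequences $\mu(g_n)/s_n$ with $g_n\in\Delta$ and $s_n\to\infty$. For an open cone $V\subset \mathbb R^k$, let $\tau_V$ be the abscissa of convergence of $\sum_{\mu(g)\in V}e^{-s\|\mu(g)\|}$, where $\|\cdot\|$ is the Euclidean norm. Quint's *growth indicator* [Q] is
$$\psi(u)=\|u\|\inf_{V\ni u}\tau_V .$$
If $0\neq u\in\mathcal L$, each of these series has infinitely many terms, so $\psi(u)\ge0$.

Let $\mathbb S=\prod\mathbb S^{n_i-1}$. Hausdorff dimension is taken in the product of the spherical metrics or, equivalently, of the chordal metrics. The projections $\pi_i:\mathbb S\to\mathbb S^{n_i-1}$ are Lipschitz, so they do not increase dimension. The *limit set* $\Lambda$ is the set of accumulation points of $\Gamma o$ in $\mathbb S$.

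For $\zeta\in\mathbb S^{n_i-1}$, let $\zeta(t)$ be the unit speed ray from $o_i$ to $\zeta$. For $\xi\in\mathbb S$ and $u\in(0,\infty)^k$, write $\xi(tu)=(\xi_i(tu_i))_i$. The *directional limit set* and its bounded part are
$$\Lambda_u=\Big\{\xi:\liminf_{t\to\infty}d(\xi(tu),\Gamma o)<\infty\Big\},\qquad \Lambda_u^b=\Big\{\xi:\sup_{t\ge0}d(\xi(tu),\Gamma o)<\infty\Big\}.$$

**Theorem.** *Let $k\ge1$.*

*(a) $\dim\Lambda=\max_i\delta_i$.*

*(b) For every $u\in\operatorname{int}\mathcal L$,*
$$\dim\Lambda_u=\dim\Lambda_u^b=\frac{\psi(u)}{\min_i u_i}.$$

### Previous results

For $k=1$, part (a) is the theorem of Patterson [P] and Sullivan [S]. For Zariski dense $\Gamma$, Kim, Minsky and Oh [KMO, Theorems 1.1 and 1.2] proved (a) and, when $k\le3$, the estimates
$$\frac{\psi(u)}{\max_i u_i}\le\dim\Lambda_u\le\frac{\psi(u)}{\min_i u_i}\qquad(u\in\operatorname{int}\mathcal L).$$
Their upper bound holds for all $k$, and they credit the case $k=2$ of it to Burger [B]. They ask whether the lower bound holds for all $k$.

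Pozzetti and Sambarino [PS] obtain related two-sided estimates for pairs of locally conformal representations, which meet in the case corresponding to $u=(1,1)$. Dey, Kim and Oh [DKO] study the dimension of the full limit set of a general Anosov group. Both papers use Patterson–Sullivan measures.

### What is new

The lower bound in [KMO] rests on:

- the existence and uniqueness of tangent forms and of higher rank Patterson–Sullivan measures $\nu_u$, and the shadow lemma;
- the reparametrization theorem for Anosov groups, ergodicity of a measure of maximal entropy, and Birkhoff's theorem;
- the theorem of Burger, Landesberg, Lee and Oh [BLLO] that $\nu_u(\Lambda_u)=1$ for $k\le3$. For $k\ge4$ this measure is $0$, so the method stops there.

The proof below uses none of these, nor the concavity of $\psi$, nor the rank one theorem. Beyond elementary hyperbolic geometry, it needs only the textbook facts (F1) and (F2) of Section 2. It also removes the assumptions $k\le3$ and Zariski density, which answers the question in [KMO], and it closes the gap between the two bounds. I have not found (b) in the literature.

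The idea is to concatenate freely chosen long elements $h$ with $\mu(h)$ roughly parallel to $u$. After each one, we return to a fixed neighbourhood of the ray $\mathbb R_{\ge0}u$ using $2^k$ fixed elements, one for each sign pattern of the error. These corrections occupy an arbitrarily small fraction of the length. We then measure the resulting Cantor set in a single factor.

Bounding dimension from below by a tree of orbit points is the method of Bishop and Jones [BJ]. Lemma 2 is an easy case of Quint's generic product [Q], proved here directly. The equality $\dim\Lambda^b_u=\dim\Lambda_u$ is analogous to results on bounded Birkhoff sums in symbolic dynamics; see Fan and Schmeling [FS]. The upper bounds use Sullivan's covering by shadows, as in [KMO].

## 2. Gluing

We use two standard facts.

**(F1) The Švarc–Milnor and Morse lemmas** [BH, I.8.19 and III.H.1.7]. Fix a word metric on $\Delta$. By convex cocompactness, each orbit map $g\mapsto go_i$ is a quasi-isometric embedding. In particular, the sets $\{g:\mu_i(g)\le r\}$ are finite. There is a constant $D$ such that, for all $i$ and $g$, the image in $X_i$ of any word geodesic from $1$ to $g$ is within Hausdorff distance $D$ of the segment $[o_i,go_i]$.

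**(F2) The mass distribution principle** [BP, Chapter 1]. If a compact subset of Euclidean space carries a probability measure giving mass $O(r^s)$ to all balls of radius $r\le1$ centred in the set, then its dimension is at least $s$.

We view each $X_i$ as the Poincaré ball centred at $o_i$, and write $|x-y|$ for Euclidean distance in the closed ball $\overline X_i$.

**Lemma 1.** *Let $x$ be a point of the Poincaré ball $\mathbb H^n$ with centre $o$, and let $a=d(o,x)$.*

1. *If $x$ is within hyperbolic distance $R$ of the segment or ray from $o$ to a point $y$ of the closed ball, then $|x-y|\le2e^{R-a}$.*
2. *If $\zeta\in\mathbb S^{n-1}$ and $|x-\zeta|\le Ae^{-a}$, then $d(x,\zeta(a))\le4A$.*
3. *If $y\in\mathbb H^n$, then $|x-y|\le 8e^{-d(o,[x,y])}$.*

*Proof.* For $y\in\mathbb H^n$ and $b=d(o,y)$, the distance formula in the ball reads
$$|x-y|=\frac{\sinh(d(x,y)/2)}{\cosh(a/2)\cosh(b/2)}\le2e^{(d(x,y)-a-b)/2}.$$
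For item 1, use $a+d(x,y)\le b+2R$. The case of a ray follows by taking a limit.

For item 2, the point $y=\zeta(a)$ is the closest point to $\zeta$ on the Euclidean sphere about $o$ through $x$. Hence $|x-y|\le2Ae^{-a}$, and
$$d(x,y)/2\le\sinh(d(x,y)/2)=|x-y|\cosh^2(a/2)\le2A.$$

For item 3, let $p$ be the point of $[x,y]$ nearest to $o$. The triangle $opx$ is degenerate or has angle at least $\pi/2$ at $p$, and the law of cosines gives $\cosh a\ge\cosh d(o,p)\cosh d(p,x)$. Thus $a\ge d(o,p)+d(p,x)-\log4$. Add the corresponding inequality for $b$ and substitute in the first display. ∎

**Lemma 2 (Gluing).** *There are a finite set $F\subset\Delta$ and a constant $C>0$ such that, for all $g,h\in\Delta$, one can choose an element $g*h\in gFh$ satisfying, for every $i$,*
$$|\mu_i(g*h)-\mu_i(g)-\mu_i(h)|\le C, \tag{1}$$
$$|go_i-(g*h)o_i|\le Ce^{-\mu_i(g)}. \tag{2}$$

*Proof.* Since $\rho_1$ is non-elementary, $\Delta$ fixes no point of $\overline X_1$. So for all $x,y\in\overline X_1$ there is $f\in\Delta$ with $fy\ne x$. By compactness, there are a finite set $F$ and $c>0$ with $\max_{f\in F}|x-fy|\ge c$ for all $x,y\in\overline X_1$.

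Given $g$ and $h$, choose $f\in F$ with $|g^{-1}o_1-fho_1|\ge c$, and put $g*h=gfh$. Apply Lemma 1(3) and translate by $g$. This shows that $go_1$ is within $\log(8/c)$ of $[o_1,gfho_1]$.

By (F1), some vertex $z$ of a word geodesic from $1$ to $gfh$ satisfies $\mu_1(g^{-1}z)\le\log(8/c)+D$. So $g^{-1}z$ lies in a fixed finite set, and $d(go_i,zo_i)$ is uniformly bounded for every $i$. By (F1) again, $go_i$ is within a uniform distance $R$ of $[o_i,gfho_i]$ for every $i$.

Now (2) follows from Lemma 1(1), and (1) follows from
$$0\le\mu_i(g)+\mu_i(fh)-\mu_i(gfh)\le2R,\qquad |\mu_i(fh)-\mu_i(h)|\le\mu_i(f).\qquad∎$$

Fix such an operation $*$. It need not be associative. Call $h$ *long* if $\mu_i(h)\ge C+1$ for all $i$. A *chain* is a sequence $x_0,x_1,\dots$ in $\Delta$ in which each $x_{n+1}$ equals $x_n*h$ for some long $h$.

By (1), each $\mu_i$ increases by at least $1$ at every step of a chain. Summing (2) as a geometric series, we see that $x_no$ converges to a point $\xi\in\mathbb S$, and that
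$$|x_no_i-\xi_i|\le2Ce^{-\mu_i(x_n)}\qquad\text{for all } n \text{ and } i. \tag{3}$$

## 3. Steering

Fix $u\in\operatorname{int}\mathcal L$. All its coordinates are positive. Statement (b) is invariant under scaling $u$, so we assume $\|u\|=1$. Define the *error* of $g\in\Delta$ by
$$E(g)=\min_{t\ge0}\|\mu(g)-tu\|_\infty .$$
By (1),
$$E(g*h)\le E(g)+E(h)+C. \tag{4}$$

**Lemma 3 (Steering).** *There are a constant $K\ge1$ and a map $\Phi:\Delta\to\Delta$ of the form $\Phi(g)=g*w(g)$, with $w(g)$ long, such that for all $g$ and $i$,*
$$E(\Phi(g))\le\max\{E(g)-1,\,K\},\qquad \mu_i(\Phi(g))\le\mu_i(g)+K.$$

*Proof.* Choose $0<\eta<\min_iu_i$ such that $u+\eta\sigma\in\mathcal L$ for every sign vector $\sigma\in\{\pm1\}^k$. Each $u+\eta\sigma$ is a limit of vectors $\mu(g_n)/s_n$ with $s_n\to\infty$. Taking $n$ large, we obtain a long element $w_\sigma$ and a number $s_\sigma>0$ with
$$\sigma_i\big(\mu_i(w_\sigma)-s_\sigma u_i\big)\ge C+1\qquad\text{for all } i.$$
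Put $K=C+\max_{\sigma,i}\big(\mu_i(w_\sigma)+s_\sigma u_i\big)$.

Given $g$, write $\mu(g)=tu+v$ with $t\ge0$ and $\|v\|_\infty=E(g)$. Choose $\sigma$ with $\sigma_iv_i\le0$ for all $i$, and set $w(g)=w_\sigma$. By (1),
$$\mu_i(g*w_\sigma)-(t+s_\sigma)u_i=v_i+\sigma_ib_i\qquad\text{with } 1\le b_i\le K.$$
By the choice of signs, the right side has absolute value $\big||v_i|-b_i\big|\le\max\{|v_i|-1,K\}$. This proves the first inequality. The second is immediate from (1). ∎

## 4. The lower bound

**Proposition 4.** *For every $i$, $\dim\pi_i(\Lambda_u^b)\ge\psi(u)/u_i$.*

*Proof.* We may assume $\psi(u)>0$. Fix $i$, and fix $0<\alpha<\psi(u)$ and $0<\varepsilon<\min_ju_j$.

**Step 1: many blocks.** Let $V$ be the open cone of nonzero vectors $v$ with $\big\|v/\|v\|-u\big\|<\varepsilon$. For a positive integer $T$, let
$$S_T=\{h\in\Delta:\ \mu(h)\in V,\ \ T-1<\|\mu(h)\|\le T\}.$$
Then $\#S_T\ge e^{\alpha T}$ for infinitely many $T$, since otherwise $\psi(u)\le\tau_V\le\alpha$. Take a large such $T$ and write $S=S_T$. Every $h\in S$ satisfies
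$$E(h)\le\varepsilon T,\qquad (u_j-\varepsilon)(T-1)\le\mu_j(h)\le(u_j+\varepsilon)T\quad\text{for all } j.$$
In particular, $h$ is long, because $T$ is large. Put
$$q=\lceil\varepsilon T+C\rceil,\qquad \ell=(u_i+\varepsilon)T+C+qK.$$

**Step 2: a Cantor set in $\Lambda_u^b$.** For $\omega=(h_1,h_2,\dots)\in S^{\mathbb N}$, define
$$g_0=1,\qquad y_n=g_{n-1}*h_n,\qquad g_n=\Phi^q(y_n).$$
If $E(g_{n-1})\le K$, then $E(y_n)\le K+q$ by (4), and so $E(g_n)\le K$ by Lemma 3. Since $E(g_0)=0$, we have $E(g_n)\le K$ for all $n$. By (1) and Lemma 3, we also have
$$\mu_i(g_{n-1})\le\mu_i(y_n)\le\mu_i(g_n)\le\mu_i(g_{n-1})+\ell. \tag{5}$$

The sequence $1,\,y_1,\,\Phi(y_1),\dots,\Phi^q(y_1),\,y_2,\,\Phi(y_2),\dots$ is a chain. Let $\xi=\xi^\omega\in\mathbb S$ be its limit. The element $g_n$ depends only on $h_1,\dots,h_n$, and $\mu_j(g_n)\ge n$ for all $j$. So (3) shows that $\omega\mapsto\xi^\omega$ is continuous.

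Choose $t_n\ge0$ with $\|\mu(g_n)-t_nu\|_\infty\le K$. By (3) and Lemma 1(2),
$$d\big(g_no_j,\ \xi_j(t_nu_j)\big)\le8C+K\qquad\text{for all } n \text{ and } j.$$
Moreover $t_n\to\infty$, and $|t_n-t_{n-1}|\le(\ell+2K)/u_i$ by (5). Hence $\xi^\omega\in\Lambda_u^b$.

**Step 3: the mass of a ball.** Choose the $h_n$ independently and uniformly from $S$, and let $\nu$ be the law of $\xi_i^\omega$. It is carried by a compact subset of $\pi_i(\Lambda_u^b)$.

Fix $\zeta\in\mathbb S^{n_i-1}$ and $n\ge1$. We count the prefixes $(h_1,\dots,h_n)$ of those $\omega$ for which $|\xi_i^\omega-\zeta|\le e^{-n\ell}$. For such $\omega$ and $1\le m\le n$, we have $\mu_i(y_m)\le n\ell$ by (5). Therefore (3) gives
$$|y_mo_i-\zeta|\le(2C+1)e^{-\mu_i(y_m)}.$$
By Lemma 1(2) and (5), the point $y_mo_i$ lies within $8C+4$ of the segment
$$\{\zeta(t):\ \mu_i(g_{m-1})\le t\le\mu_i(g_{m-1})+\ell\}.$$
This segment is determined by $\zeta$ and $h_1,\dots,h_{m-1}$.

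Its $(8C+4)$-neighbourhood is covered by at most $2\ell$ balls of radius $8C+5$. Each of these balls contains $yo_i$ for at most $M_0=\#\{g:\mu_i(g)\le16C+10\}$ elements $y\in\Delta$. Also $h_m\in F^{-1}g_{m-1}^{-1}y_m$. So, given $h_1,\dots,h_{m-1}$, there are at most $M\ell$ possibilities for $h_m$, where $M=2M_0\,\#F$ does not depend on $T$.

There are thus at most $(M\ell)^n$ prefixes, and
$$\nu\big(B(\zeta,e^{-n\ell})\big)\le\Big(\frac{M\ell}{\#S}\Big)^n\le e^{-n\ell s},\qquad\text{where } s=\frac{\alpha T-\log(M\ell)}{\ell}.$$
This also holds trivially for $n=0$, and $s>0$ because $T$ is large. It follows that $\nu(B(\zeta,r))\le e^{\ell s}r^s$ for all $0<r\le1$. By (F2), $\dim\pi_i(\Lambda_u^b)\ge s$.

Letting $T\to\infty$ through the values found in Step 1 gives
$$\dim\pi_i(\Lambda_u^b)\ge\frac{\alpha}{u_i+(1+K)\varepsilon}.$$
The constant $K$ does not depend on $\varepsilon$ or $\alpha$. Let $\varepsilon\to0$ and $\alpha\to\psi(u)$. ∎

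## 5. Proof of the Theorem

Let $O_N(g)$ be the set of $\xi\in\mathbb S$ such that, for every $j$, the ray from $o_j$ to $\xi_j$ passes within $N$ of $go_j$. By Lemma 1(1), its diameter is at most $c_Ne^{-\min_j\mu_j(g)}$, for a constant $c_N$. Omitting finitely many sets from the family $\{O_N(g)\}$ and using the rest as a cover gives the following.

> $(\ast)$ Let $A\subset\Delta$ and $s>0$. If $\sum_{g\in A}e^{-s\min_j\mu_j(g)}<\infty$, then the set of points lying in $O_N(g)$ for infinitely many $g\in A$ has dimension at most $s$.

**Proof of (b).** Choose $i$ with $u_i=\min_ju_j$. By Proposition 4,
$$\dim\Lambda_u\ge\dim\Lambda_u^b\ge\dim\pi_i(\Lambda^b_u)\ge\psi(u)/u_i.$$

For the reverse inequality, let $\xi\in\Lambda_u$. There are $N\in\mathbb N$, $t_n\to\infty$ and $g_n\in\Delta$ with $d(\xi(t_nu),g_no)\le N$. Then $\|\mu(g_n)-t_nu\|_\infty\le N$. So $\xi\in O_N(g)$ for infinitely many $g$ in the set $A_N=\{g:E(g)\le N\}$.

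Let $s>\psi(u)/u_i$, and choose an open cone $V\ni u$ with $\tau_V<su_i$. All but finitely many $g\in A_N$ have $\mu(g)\in V$. Moreover, $\min_j\mu_j(g)-u_i\|\mu(g)\|$ is bounded on $A_N$. So the series in $(\ast)$ converges for $A=A_N$. Taking the countable union over $N$ gives $\dim\Lambda_u\le s$. Hence $\dim\Lambda_u\le\psi(u)/u_i$. ∎

**Proof of (a).** Let $\xi\in\Lambda$, say $g_no\to\xi$, and choose word geodesics from $1$ to $g_n$. For each $r\in\mathbb N$, some element $z_r$ of word length $r$ lies on infinitely many of them. Applying (F1) and passing to the limit gives $\xi\in O_D(z_r)$ for every $r$. For $s>\max_j\delta_j$,
$$\sum_{g\in\Delta}e^{-s\min_j\mu_j(g)}\le\sum_j\sum_{g\in\Delta}e^{-s\mu_j(g)}<\infty.$$
So $(\ast)$ gives $\dim\Lambda\le\max_j\delta_j$.

For the reverse inequality, apply (b) to the single representation $\rho_i$. Its limit cone is $[0,\infty)$, its growth indicator at $u=1$ is $\delta_i$, and its directional limit set is contained in its limit set $\Lambda_{\rho_i}$. Hence $\dim\Lambda_{\rho_i}\ge\delta_i$.

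If $g_no_i\to\zeta\in\Lambda_{\rho_i}$, then $g_no_j$ leaves every compact subset of $X_j$ for each $j$, by (F1). A subsequence of $g_no$ therefore converges to a point of $\Lambda$ with $i$-th coordinate $\zeta$. Thus $\pi_i(\Lambda)\supset\Lambda_{\rho_i}$, and $\dim\Lambda\ge\delta_i$ for every $i$. ∎
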